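\documentclass{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}

\begin{document}
\title{Neck Pinching Under Mean Curvature Flow\\ by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We give a short proof of the theorem of Gang and Sigal on neck pinching for
surfaces of revolution moving by mean curvature. The collapse at a single
point, the logarithmic asymptotics and the global remainder estimate all follow
from the maximum principle and one ordinary differential equation. We need
fewer assumptions on the initial surface and obtain somewhat sharper
conclusions.

\section{Introduction}
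This paper concerns the way in which the neck of a rotationally symmetric
hypersurface closes under the mean curvature flow. Let $d\geq 2$ and put
$$k:=d-1.$$
A family of hypersurfaces $\{(x',x)\in\R^{d}\times\R:\ |x'|=u(x,t)\}$ moves by
mean curvature exactly when its radius $u>0$ solves
\begin{equation}\label{eq:MCF}
u_t=\frac{u_{xx}}{1+u_x^2}-\frac{k}{u},\qquad u(x,0)=u_0(x).
\end{equation}
We work on the whole line, and ask when, where and with what shape the radius
reaches zero.

Convex closed hypersurfaces contract to round points (Huisken \cite{H84}), but
a thin neck can become singular first (Grayson \cite{Gr}). For surfaces of
revolution, cylindrical blow-up limits and the location of the pinching points
were studied by Huisken \cite{H90}, Dziuk and Kawohl \cite{DK}, Soner and
Souganidis \cite{SS}, and Altschuler, Angenent and Giga \cite{AAG}. Angenent
and Vel\'azquez \cite{AV} constructed degenerate neckpinches and found the
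asymptotics of the generic one by formal matching. Gang and Sigal \cite{GS}
proved these asymptotics for an open set of even data, with a remainder
estimate on the whole line. For the Ricci flow analogue see Angenent and Knopf
\cite{AK}.

For $d=2$ the symmetry assumptions were removed by Gang, Knopf and Sigal
\cite{GKS} and Gang and Knopf \cite{GK}. Sun and Xue \cite{SX1,SX2} derived a
normal form at an arbitrary cylindrical singularity, and showed that the
nondegenerate ones are isolated and stable. Choi, Daskalopoulos and Sesum
\cite{CDS} recently proved the formation and stability of nondegenerate
neckpinches under local assumptions on the initial hypersurface. These works
treat much more general geometry than we do. Like \cite{GS}, they use the
spectral decomposition of the flow linearized at the cylinder.

Equation \eqref{eq:MCF} is invariant under
$u\mapsto\mu u(\mu^{-1}x,\mu^{-2}t)$ and has the cylindrical solutions
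$(2k(t^*-t))^{1/2}$. The theorem of \cite{GS} describes the neck as a slowly
opening perturbation of such a cylinder,
\begin{equation}\label{eq:decomp}
u(x,t)=\lambda(t)\Big[\Big(\frac{2k+b(t)y^2}{c(t)}\Big)^{1/2}+\zeta(y,t)\Big],
\qquad y:=\frac{x}{\lambda(t)}.
\end{equation}
We shall show that, with $L:=-\ln(t^*-t)$, as $t\to t^*$,
\begin{equation}\label{eq:para}
\begin{aligned}
\lambda(t)&=(t^*-t)^{1/2}\big(1+O(L^{-1})\big),\\
b(t)&=kL^{-1}\big(1+O(L^{-1}\ln L)\big),\\
c(t)&=1-L^{-1}\big(1+O(L^{-1})\big).
\end{aligned}
\end{equation}
For the statement we keep the notation of \cite{GS}:
$\langle x\rangle:=(1+x^2)^{1/2}$,
$\|\phi\|_{m,n}:=\|\langle x\rangle^{-m}\partial_x^n\phi\|_\infty$, and
$$g(x,b):=\begin{cases}\frac{9}{10}\sqrt{2k}&\text{if } bx^2<20k,\\
4\sqrt{k}&\text{if } bx^2\geq 20k.\end{cases}$$

\begin{theorem}\label{main}
For $d\geq2$ and $C_0\geq 1$ there are $\delta,C>0$ with the following
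property. Let $0<\varepsilon_0\leq\delta$, $\frac12\leq\varsigma_0\leq2$ and
$\lambda_0:=(2\varsigma_0+\varepsilon_0/k)^{-1/2}$. Let $u_0$ be even, with
$\partial_x^nu_0\in L^\infty$ for $1\leq n\leq4$, and suppose that
\begin{equation}\label{eq:ini}
\begin{gathered}
\Big\|u_0-\Big(\frac{2k+\varepsilon_0x^2}{2\varsigma_0}\Big)^{1/2}\Big\|_{m,n}
\leq C_0\varepsilon_0^2\quad\text{for }(m,n)=(3,0),\ (1,2),\\
|\partial_x^2u_0|\leq C_0\varepsilon_0,\qquad
|\partial_x^4u_0|\leq C_0\varepsilon_0^2,\qquad
u_0(x)\geq\lambda_0\,g\Big(\frac{x}{\lambda_0},\frac{\varepsilon_0}{2\varsigma_0}\Big).
\end{gathered}
\end{equation}
Then the solution of \eqref{eq:MCF} has these properties.
\begin{enumerate}
\item[(i)] Its existence time $t^*$ is finite. The norm
$\|1/u(\cdot,t)\|_\infty$ is finite for $t<t^*$ and tends to $\infty$ as
$t\to t^*$.
\item[(ii)] For $0\leq t<t^*$ it has the form \eqref{eq:decomp}, with $C^1$
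functions $\lambda,b,c,\zeta$ such that $0<b\leq C\varepsilon_0$ and
\begin{equation}\label{eq:rem}
\sum_{m+n=3,\ n\leq2}\|\langle y\rangle^{-m}\partial_y^n\zeta(\cdot,t)\|_\infty
\leq Cb^2(t).
\end{equation}
\item[(iii)] The functions $\lambda,b,c$ obey \eqref{eq:para}.
\item[(iv)] For every $x\neq0$ the limit $\lim_{t\to t^*}u(x,t)$ exists and is
positive, and there is $u_*(x)>0$ with $u(x,t)\geq u_*(x)$ for
$0\leq t\leq t^*$.
\end{enumerate}
\end{theorem}

This contains Theorem 1.1 of \cite{GS}. The differences are:
\begin{enumerate}
\item[1)] The assumptions are a subset of those in \cite{GS}. In particular the
norms $\|\cdot\|_{11/10,0}$ and $\|\cdot\|_{2,1}$ of the datum are not used.
\item[2)] In (iv) we assume neither $u_0\partial_x^2u_0\geq-1$ nor a sign of the
mean curvature.
\item[3)] The relative error in $b$ is $O(L^{-1}\ln L)$ in place of
$O(L^{-3/4})$.
\end{enumerate}
Remarks
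\begin{enumerate}
\item[1)] The derivatives in \eqref{eq:rem} are taken in $y$. The introduction
of \cite{GS} prints them as $\partial_x$, but the quantities estimated there
(the majorants of its Section 6) are the ones in \eqref{eq:rem}.
\item[2)] The leading term of \eqref{eq:decomp} depends only on $\lambda^2/c$
and $b/c$. We therefore follow two parameters, and fix the normalization $c$ at
the end.
\end{enumerate}

The proof starts from the fact that the square of the leading term in
\eqref{eq:decomp} is an affine function of $x^2$. Whatever the values of the
parameters, this term is therefore annihilated by
\begin{equation}\label{eq:defect}
D[u]:=u_{xx}-\frac{u_x}{x}+\frac{u_x^2}{u}=\frac{x}{u}\Big(\frac{uu_x}{x}\Big)_x .
\end{equation}
We call $D[u]$ the defect of $u$. The function $uD[u]$ solves a scalar
parabolic equation with a small cubic source, and $u|x|$ and $ux^2$, multiplied
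by functions of time, are barriers for it. The first barrier gives
\eqref{eq:rem}, and the second gives the law for $b$. This replaces the
Lyapunov--Schmidt splitting, the spectral projections, the propagator bounds
and the system of majorants of \cite{GS}. The only result we quote is the
classical existence and regularity theory for uniformly parabolic equations.

Several ingredients come from earlier work. From \cite{GS} we take the profile,
the reference function $\beta$, and the use of the maximum principle for
$u_{xx}$ in an outer region where the rescaled radius is large. Fixing the
parameters by Taylor coefficients at the origin, and reading the logarithmic
law from them, is the approach of Hou, Nguyen and Wang \cite{HNW} to the
semilinear heat equation; they control the remainder by weighted energy
estimates of high order. Comparison arguments for an auxiliary differential
expression adapted to the expected profile go back to Friedman and McLeod
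\cite{FM}, and were sharpened by Souplet \cite{So}. Angenent, Daskalopoulos and
Sesum \cite{ADS} applied the maximum principle to the second derivative of the
squared radius of ancient ovals. We also use Glaeser's inequality \cite{Gl} for
positive functions, and prove the forms of it that we need.

Section \ref{sec:local} recalls the local theory. Section \ref{sec:almost}
relates the defect to the distance from the profile and defines the parameters.
The a priori estimates are stated in Section \ref{sec:apriori}. Together with
the bounds of Section \ref{sec:bounds} they give Theorem \ref{main} in Section
\ref{sec:main}. They are proved in Sections \ref{sec:eq}--\ref{sec:B}.

The constants in $\lesssim$ and $O(\cdot)$ depend only on $d$ and $C_0$, except
that in expansions in terms of $L$ they may also depend on $\varepsilon_0$. We
always take $\varepsilon_0$ small in terms of $d$ and $C_0$, and we write
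$$p:=u_x,\qquad q:=u_{xx},\qquad a:=(1+p^2)^{-1}.$$

\section{Local Well-posedness and the Maximum Principle}\label{sec:local}
Both results of this section are standard.

\begin{lemma}\label{lem:max}
Let $\Omega$ be relatively open in $\R\times(0,T]$. Let $h$ be continuous on
$\overline\Omega$ and smooth in $\Omega$, with $\langle x\rangle^{-1}h$ bounded
above and $h\leq0$ on $\overline\Omega\setminus\Omega$. Suppose that for some
constant $M$, at the points of $\Omega$ where $h>0$,
$$h_t\leq a_2h_{xx}+a_1h_x+a_0h,\qquad 0\leq a_2\leq1,\quad |a_1|\leq M,\quad
a_0\leq M.$$
Then $h\leq0$.
\end{lemma}
\begin{proof}
Put $\tilde h:=e^{-(2M+3)t}h$. If the claim fails, then for small $\eta>0$ the
function $\tilde h-\eta\langle x\rangle^2$ has a positive maximum at a point of
$\Omega$. There $\tilde h_t\geq0$, $\tilde h_x=2\eta x$ and
$\tilde h_{xx}\leq2\eta$. Hence
$(2M+3)\tilde h\leq2\eta+2M\eta|x|+M\tilde h\leq(2M+2)\tilde h$, which is
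impossible.
\end{proof}

Let $X_T$ be the parabolic H\"older space
$C^{2+\theta,1+\theta/2}(\R\times[0,T])$ of bounded functions, with
$\theta=\frac12$.

\begin{proposition}\label{prop:local}
Let $u_0$ be even, with $\inf u_0>0$ and $u_0',u_0'',u_0'''\in L^\infty$. Then
\eqref{eq:MCF} has a unique maximal solution, defined for $0\leq t<t^*$, such
that $u-u_0\in X_T$ and $\inf_{\R\times[0,T]}u>0$ for all $T<t^*$. It is even
in $x$ and smooth for $t>0$. If $t^*<\infty$, then
$\inf_{\R\times[0,t^*)}u=0$.
\end{proposition}
\begin{proof}
We use the following case of \cite[Chapter V, Theorem 8.1]{LSU}, applied to
$u-u_0$, together with interior regularity. Let $\Phi,\Psi$ be smooth, let
$\Phi'$, $\Psi$ and all their derivatives be bounded, and let $\inf\Phi'>0$.
Then for every $T$ the problem $u_t=\Phi(u_x)_x-\Psi(u)$, $u(\cdot,0)=u_0$, has
a unique solution with $u-u_0\in X_T$, and it is smooth for $t>0$.

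Given $T$ and $0<\eta<\inf u_0$, put $\Lambda:=\|u_0'\|_\infty e^{kT/\eta^2}$.
Choose $\Phi=\arctan$ on $[-\Lambda-1,\Lambda+1]$ and $\Psi(u)=k/u$ for
$u\geq\eta$. The resulting function solves \eqref{eq:MCF} until $\inf_xu=\eta$
or $\sup_x|p|=\Lambda+1$. Up to that time $p_t=ap_{xx}+a_xp_x+ku^{-2}p$, so
Lemma \ref{lem:max} gives $|p|\leq\|u_0'\|_\infty e^{kt/\eta^2}\leq\Lambda$.
Thus only the first alternative can occur. Now let $\eta\to0$ and
$T\to\infty$. Uniqueness shows that these solutions agree and are even.
\end{proof}

\section{Almost Solutions and Collapse Parameters}\label{sec:almost}
Our almost solutions are the hyperbolas $V=(\alpha+Bx^2)^{1/2}$ with
$\alpha,B>0$. They satisfy $D[V]=0$. The next two lemmas show that a bound on
the defect is equivalent to a bound of the type \eqref{eq:rem}. In both, $u$ is
a positive $C^2$ function of $x$ alone, $V$ is a hyperbola, $\phi:=u-V$, $N>0$,
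and the constants are absolute.

\begin{lemma}\label{lem:equiv}
Let $x_0>0$ and suppose that $|\phi|\leq Nx^3$ on $I:=[x_0/2,2x_0]$. If either
$|\phi''|\leq Nx$ on $I$ or $|D[u]|\leq Nx$ on $I$, then
$$x_0^{-1}|\phi'|+|\phi''|+|D[u]|\lesssim Nx_0\quad\text{at }x=x_0.$$
\end{lemma}
\begin{proof}
Replacing $u$, $V$, $N$ by $u(x_0x)/V(x_0)$, $V(x_0x)/V(x_0)$,
$Nx_0^3/V(x_0)$, we may assume $x_0=V(1)=1$. Then $V$, $1/V$, $V'$, $V''$ lie
in $[0,2]$ on $I$. The function $h:=u/V>0$ satisfies $|h-1|\lesssim N$ and,
since $D[V]=0$,
\begin{equation}\label{eq:ratio}
\begin{aligned}
D[u]/V&=h''+(4V'/V-1/x)h'+h'^2/h,\\
\phi''/V&=h''+2(V'/V)h'+(V''/V)(h-1).
\end{aligned}
\end{equation}
As $h'^2/h\geq0$, either assumption gives an upper bound
$h''+\gamma h'\lesssim N$ on $I$, with $\gamma$ continuous and
$|\gamma|\lesssim1$. In the variable
$s:=\int_1^x\exp(-\int_1^\xi\gamma)\,d\xi$ this says that $h_{ss}\lesssim N$
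for $|s|\leq s_0$, where $s_0>0$ is absolute.

Put $\eta:=h(1)-\min_Ih$. By Taylor's formula there is an absolute constant
$C_1$ such that
$$\eta\leq C_1N\qquad\text{and}\qquad
0\leq\eta+h'(1)s+C_1Ns^2\quad\text{for }|s|\leq s_0.$$
Taking $s=\pm s_0(\eta/(C_1N))^{1/2}$, or $s\to0$ if $\eta=0$, we get
$h'(1)^2\lesssim N\eta$. Since $\eta\lesssim N$ and $\eta\leq h(1)$, both
$|h'|$ and $h'^2/h$ are $O(N)$ at $x=1$. By \eqref{eq:ratio}, $D[u]$ and
$\phi''$ then differ by $O(N)$ at $x=1$, and one of them is $O(N)$ by
assumption. Finally $\phi'=V'(h-1)+Vh'=O(N)$ there.
\end{proof}

\begin{lemma}\label{lem:taylor}
Suppose that $u$ is even, $\phi(0)=\phi''(0)=0$, and $|D[u]|\leq Nx$ for
$x>0$. Then $|\partial_x^n\phi|\lesssim N|x|^{3-n}$ on $\R$ for $n=0,1,2$.
\end{lemma}
\begin{proof}
Fix $x>0$ and put $M:=\max_{[0,x]}u$ and $\nu:=Nx^3$. By \eqref{eq:defect},
$|(uu'/\xi)'|\leq NM$ for $0<\xi\leq x$, and $uu'/\xi\to B$ as $\xi\to0$. Two
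integrations give $|u^2-V^2|\leq M\nu$ on $[0,x]$. Hence
$M^2\leq V(x)^2+M\nu$, and so $M\leq V(x)+\nu$. If $\nu\leq V(x)$, then
$|\phi(x)|\leq M\nu/V(x)\leq2\nu$. Otherwise $u(x)$ and $V(x)$ both lie in
$[0,2\nu]$. Thus $|\phi|\leq2Nx^3$ for all $x>0$, and Lemma \ref{lem:equiv}
bounds the derivatives.
\end{proof}

We now turn to the solution in Theorem \ref{main}. Rescaling with
$\mu=(2\varsigma_0)^{1/2}\in[1,2]$ shifts $L$ by a constant and does not affect
the conclusions. After this rescaling, with
$\varepsilon:=\varepsilon_0/(2\varsigma_0)$ and
$V_0:=(2k+\varepsilon x^2)^{1/2}$, the assumptions \eqref{eq:ini} imply
\begin{gather}
|u_0-V_0|\lesssim\varepsilon^2\langle x\rangle^3,\qquad
|u_0''-V_0''|\lesssim\varepsilon^2\langle x\rangle,\label{eq:i1}\\
|u_0''|\leq2C_0\varepsilon,\qquad|u_0''''|\lesssim\varepsilon^2,\label{eq:i2}\\
u_0^2\geq\tfrac85k\ \text{ on }\R,\qquad
u_0^2\geq15k\ \text{ where }\varepsilon x^2\geq20k.\label{eq:i3}
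\end{gather}
From now on $V$ is the function that agrees with $u(\cdot,t)$ to second order
at the origin, given by
$$V:=(2k\ell^2+Bx^2)^{1/2},\qquad \ell(t):=\frac{u(0,t)}{\sqrt{2k}},\qquad
B(t):=(uu_{xx})(0,t).$$
We compare $B$ with the function $\beta\leq\varepsilon$ defined by
$$\beta(t):=\Big(\frac1\varepsilon+\frac{|\tau(t)|}{k}\Big)^{-1},\qquad
\tau(t):=\ln\frac{\ell^2(0)}{\ell^2(t)}.$$
Evaluating \eqref{eq:MCF} and \eqref{eq:i1} at $x=0$ gives
\begin{equation}\label{eq:ell}
(\ell^2)_t=-1+B/k,\qquad \ell(0)=1+O(\varepsilon^2),\qquad
B(0)=\varepsilon+O(\varepsilon^2).
\end{equation}

\section{A priori Estimates}\label{sec:apriori}
Put $R(t):=4C_0\beta/\ell$. Given $0<T<t^*$, we consider the following
condition on $\R\times[0,T]$:
\begin{equation}\label{eq:H}\tag{H}
\tfrac12\beta\leq B\leq2\beta,\qquad u^2\geq\tfrac32k\ell^2,\qquad|q|\leq R.
\end{equation}
No constant below depends on $T$. By \eqref{eq:H} and \eqref{eq:ell}, $\ell$
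decreases, so $\tau\geq0$ and $d\beta/d\tau=-\beta^2/k$. For fixed exponents
$i,j$ it follows that
\begin{equation}\label{eq:rates}
\ell^2\tau_t=1-B/k,\qquad
\ell^2\,\partial_t\ln(\beta^i\ell^{-j})=\tfrac j2+O(\varepsilon).
\end{equation}
Condition \eqref{eq:H} also controls the slope:
\begin{equation}\label{eq:slope}
|p|\leq R|x|,\qquad p^2\leq2Ru.
\end{equation}
The first bound holds because $p(0,t)=0$. The second is Glaeser's inequality:
for all real $s$ we have $0<u(x+s,t)\leq u+ps+\frac12Rs^2$.

\begin{proposition}\label{prop:apriori}
If \eqref{eq:H} holds, then for $0\leq t\leq T$
\begin{equation}\label{eq:estD}
|D[u]|\lesssim\frac{\beta^2}{\ell^2}\,|x|,\qquad
|D[u]|\lesssim\Big(\frac{\varepsilon^2}{\ell^2}+\frac{\beta^3}{\ell^3}\Big)x^2,
\end{equation}
\begin{equation}\label{eq:estB}
\Big|\frac1B-\frac1\beta\Big|\lesssim1+\ln\frac\varepsilon\beta .
\end{equation}
\end{proposition}
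Estimate \eqref{eq:estD} is proved in Section \ref{sec:D}, and \eqref{eq:estB}
in Section \ref{sec:B}.

\begin{corollary}\label{cor:apriori}
If \eqref{eq:H} holds, then for $0\leq t\leq T$ we have
$B=\beta(1+O(\varepsilon))$ and
\begin{equation}\label{eq:profile}
|\partial_x^n(u-V)|\lesssim\beta^2\ell^{-2}|x|^{3-n},\qquad n=0,1,2.
\end{equation}
\end{corollary}
\begin{proof}
Multiply \eqref{eq:estB} by $\beta$ and use
$\beta(1+\ln(\varepsilon/\beta))\leq\varepsilon$. For \eqref{eq:profile},
combine the first bound in \eqref{eq:estD} with Lemma \ref{lem:taylor}.
\end{proof}

\section{Lower and Upper Bounds}\label{sec:bounds}
In this section we improve the last two inequalities in \eqref{eq:H}. We call a
point $(x,t)$ \emph{inner} if $\beta x^2\leq25k\ell^2$, and \emph{outer} if
$\beta x^2\geq25k\ell^2$. The points of equality form the interface.

\begin{proposition}\label{prop:bounds}
If \eqref{eq:H} holds, then on $\R\times[0,T]$:
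\begin{enumerate}
\item[(a)] the function $u-\sqrt{14k}\,\ell$ is strictly increasing in $t$, and
is nonnegative at outer points;
\item[(b)] $u^2\geq\frac74k\ell^2$ and $|q|\leq\frac34R$.
\end{enumerate}
\end{proposition}
\begin{proof}
At inner points \eqref{eq:profile} gives
$$|u-V|\lesssim\varepsilon^{1/2}\ell,\qquad
|q-V_{xx}|\lesssim\varepsilon^{1/2}\beta/\ell.$$
Since $V^2\geq2k\ell^2$ and $0\leq V_{xx}\leq B/\ell\leq\frac12R$, this proves
(b) at inner points. On the interface $V^2\geq(2+\frac{25}{2})k\ell^2$, so
$u^2\geq14k\ell^2$ there. By \eqref{eq:i3} and \eqref{eq:ell} the same
inequality holds at outer points with $t=0$.

Next, \eqref{eq:MCF}, \eqref{eq:ell} and \eqref{eq:H} give, at every point,
$$\ell\,\partial_t\big(u-\sqrt{14k}\,\ell\big)
\geq-4C_0\varepsilon-\sqrt{2k/3}+\tfrac12\sqrt{14k}\,(1-2\varepsilon)>0.$$
If we go back in time from an outer point, keeping $x$ fixed, we stay at outer
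points until we meet the interface or the line $t=0$. This proves (a), and with
it the lower bound in (b).

It remains to bound $q$ at outer points. Differentiating \eqref{eq:MCF} twice,
we find
$$q_t-aq_{xx}-3a_xq_x=(6p^2-2)a^3q^3+\frac{kq}{u^2}-\frac{2kp^2}{u^3}.$$
By \eqref{eq:slope} and (a), at outer points the right side has modulus at most
$$2R^3+\frac{5kR}{u^2}\leq\Big(\frac5{14}+O(\varepsilon)\Big)\frac R{\ell^2}.$$
On the other hand $\frac34R_t=(\frac38+O(\varepsilon))R\ell^{-2}$ by
\eqref{eq:rates}, and $\frac38>\frac5{14}$. So $\pm q-\frac34R$ are
subsolutions of $\partial_t-a\partial_x^2-3a_x\partial_x$ in the region
$\{\beta x^2>25k\ell^2,\ 0<t\leq T\}$. They are nonpositive on the interface,
and also at $t=0$ by \eqref{eq:i2}. Lemma \ref{lem:max} completes the proof.
\end{proof}

\section{Proof of Main Theorem \ref{main}}\label{sec:main}
The three functions $B/\beta$, $\inf_xu/\ell$ and $\sup_x|q|/R$ are continuous
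on $[0,t^*)$, by Proposition \ref{prop:local}. By
\eqref{eq:i2}--\eqref{eq:ell} they satisfy the inequalities of \eqref{eq:H}
strictly at $t=0$. If \eqref{eq:H} holds up to time $T$, then they satisfy them
strictly at time $T$, by Corollary \ref{cor:apriori} and Proposition
\ref{prop:bounds}(b). Hence \eqref{eq:H} and all its consequences hold on
$[0,t^*)$.

\emph{Statement (i).} By \eqref{eq:ell} we have $(\ell^2)_t\leq-\frac12$, so
$t^*<\infty$. Moreover
$$\tfrac32k\ell^2\leq\inf_xu^2\leq2k\ell^2.$$
Since $\ell$ decreases, Proposition \ref{prop:local} forces $\ell\to0$ as
$t\to t^*$. This proves (i).

\emph{Statement (ii).} The function $B$ is smooth for $t>0$, but we only know
that it is continuous at $t=0$. For this reason we pick
$\tilde B\in C^1([0,t^*))$ with $|\tilde B-B|\leq\beta^2$, and let $\tilde V$
be $V$ with $\tilde B$ in place of $B$. From $V_{xx}=2k\ell^2BV^{-3}$ we get
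$|\partial_BV_{xx}|\leq1/\ell$. Integrating from $x=0$,
\begin{equation}\label{eq:tilde}
|\partial_x^n(V-\tilde V)|\leq\beta^2\ell^{-1}|x|^{2-n},\qquad n=0,1,2.
\end{equation}
Define
$$c:=1-\beta/k,\qquad\lambda:=\sqrt c\,\ell,\qquad b:=c\tilde B,\qquad
\zeta(y,t):=\lambda^{-1}(u-\tilde V)(\lambda y,t).$$
These functions are $C^1$, and \eqref{eq:decomp} holds. Both $\lambda/\ell$ and
$b/\beta$ equal $1+O(\varepsilon)$. So \eqref{eq:profile} and \eqref{eq:tilde}
give $|\partial_y^n\zeta|\lesssim b^2(|y|^{3-n}+|y|^{2-n})$, which implies
\eqref{eq:rem}.

\emph{Statement (iii).} Since $\ell\to0$ and $\beta$ decreases, integration of
\eqref{eq:ell} gives $\ell^2=(t^*-t)(1+O(\beta))$. Hence $\tau=L+O(1)$ and
$$\beta=\frac{k}{\tau+k/\varepsilon}=\frac kL\big(1+O(L^{-1})\big).$$
This yields the formulas for $\lambda$ and $c$. By \eqref{eq:estB} we have
$B=\beta(1+O(L^{-1}\ln L))$, which yields the formula for $b$.

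\emph{Statement (iv).} Fix $x\neq0$. Since $\ell^2/\beta\to0$, the point
$(x,t)$ is outer for $t$ near $t^*$. By Proposition \ref{prop:bounds}(a), the
function $u(x,t)-\sqrt{14k}\,\ell(t)$ is then nonnegative and strictly
increasing. It is bounded, because $u_t\leq R\lesssim(t^*-t)^{-1/2}$. So it has
a finite positive limit, which is also the limit of $u(x,t)$. Thus $u(x,\cdot)$
extends to a positive continuous function on $[0,t^*]$, and we let $u_*(x)$ be
its minimum.\hfill$\square$

\section{Effective Equations}\label{sec:eq}
It remains to prove Proposition \ref{prop:apriori}. We first derive exact
equations for the defect and for $B$. Put $w:=uD[u]$ and $\sigma:=u^{-1}+aq$,
and define the linear operator
$$\cL h:=h_t-a\Big(h_{xx}-\frac{2h}{x^2}\Big)
+2a(\sigma+2aq)\,p\Big(h_x+\frac hx\Big)+2a\sigma q\,h.$$
Since $p/x=\int_0^1q(sx,t)\,ds$, the function $w$ is continuous on
$\R\times[0,t^*)$, smooth for $t>0$, even, and zero at $x=0$.

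\begin{lemma}
For $t>0$ and $x>0$,
\begin{equation}\label{eq:w}
\cL w=8a\sigma^2up^2q,
\end{equation}
\begin{equation}\label{eq:Bdot}
B_t=-\frac{(1+B)B^2}{k\ell^2}+3\lim_{x\to0}\frac{w}{x^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z:=\partial_x^2-x^{-1}\partial_x$ and $f:=(u^2/2)_{xx}=uq+p^2$. Then
$w=Z(u^2/2)$ and $a(1+f)=u\sigma$, and \eqref{eq:MCF} becomes
\begin{equation}\label{eq:square}
(u^2/2)_t=a(1+f)-1-k.
\end{equation}
Applying $Z$, we obtain
\begin{equation}\label{eq:Z}
w_t=aZf+2a_xf_x+\frac{u\sigma}{a}Za.
\end{equation}
From $f=w+up/x$ and $(up/x)_x=w/x$ we get
$$f_x=w_x+\frac wx,\qquad Zf=w_{xx}-\frac{2w}{x^2}.$$
From $a_x=-2a^2pq$, $u(q-p/x)=w-p^2$ and $uq_x=f_x-3pq$ we get
$$Za=8a^3p^2q^2-2a^2\Big[q\Big(q-\frac px\Big)+pq_x\Big]
=8a^2\sigma p^2q-\frac{2a^2}{u}(qw+pf_x).$$
Substitution in \eqref{eq:Z} gives \eqref{eq:w}.

Now differentiate \eqref{eq:square} twice at $x=0$, where $f=B$, $a=1$ and
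$a_x=0$. This gives $B_t=(1+B)a_{xx}+f_{xx}$. At $x=0$ we have
$a_{xx}=-2q^2=-B^2/(k\ell^2)$, and $f_{xx}=3\lim_{x\to0}w/x^2$ by the formula
for $f_x$. This proves \eqref{eq:Bdot}.
\end{proof}

\section{Proof of Estimate (\ref{eq:estD})}\label{sec:D}
By symmetry we may take $x>0$. We have to show that $|w|\lesssim h_j$ for
$j=1,2$, where
$$h_j:=\Theta_j(t)\,u\,x^j,\qquad\Theta_1:=\frac{\beta^2}{\ell^2},\qquad
\Theta_2:=\frac{\varepsilon^2}{\ell^2}+\frac{\beta^3}{\ell^3}.$$

\emph{The initial time.} Since $u_0'''$ is odd, \eqref{eq:i2} gives
$|(xu_0''-u_0')'|=|xu_0'''|\lesssim\varepsilon^2x^2$. Hence
$|u_0''-u_0'/x|\lesssim\varepsilon^2x^2$. Also
$u_0'^2/u_0\lesssim\varepsilon^2x^2$ by \eqref{eq:i2} and \eqref{eq:i3}. Thus
$|D[u_0]|\lesssim\varepsilon^2x^2$. In particular
$|D[u_0]|\lesssim\varepsilon^2x$ for $x\leq1$. For $x\geq1$ this last bound
follows from \eqref{eq:i1} and Lemma \ref{lem:equiv}, applied with the
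hyperbola $V_0$. As $\Theta_j(0)\geq\varepsilon^2/2$, we have
$|w|\lesssim h_j$ at $t=0$.

\emph{The barriers.} Using $u_t-aq=-k/u$, we compute
\begin{align*}
\frac{\cL h_j}{h_j}={}&\frac{\Theta_j'}{\Theta_j}-\frac{k}{u^2}
+a\,\frac{2-j(j-1)}{x^2}\\
&-\frac{2ja}{u}\,\frac px
+2a(\sigma+2aq)\Big(\frac{p^2}{u}+(j+1)\frac px\Big)+2a\sigma q.
\end{align*}
In the first line, $\Theta_j'/\Theta_j\geq(1-O(\varepsilon))\ell^{-2}$ by
\eqref{eq:rates}, $k/u^2\leq\frac23\ell^{-2}$ by \eqref{eq:H}, and the third
term is nonnegative. By \eqref{eq:H} and \eqref{eq:slope}, the quantities $q$,
$p/x$ and $p^2/u$ are $O(\varepsilon/\ell)$, while $1/u$ and $\sigma$ are
$O(1/\ell)$. So the second line is $O(\varepsilon\ell^{-2})$, and
$$\cL h_j\geq\tfrac14\ell^{-2}h_j.$$

\emph{The source.} For $j=1,2$ we have $ap^2\leq|p|^j\leq(Rx)^j$ and
$R^{j+1}\lesssim\Theta_j$. Therefore \eqref{eq:w} gives
$$|\cL w|\lesssim\ell^{-2}R^{j+1}ux^j\lesssim\ell^{-2}h_j.$$

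It follows that for a large constant $M=M(d,C_0)$ the functions
$h:=\pm w-Mh_j$ satisfy $\cL h\leq0$ in $(0,\infty)\times(0,T]$, and $h\leq0$
at $t=0$ and at $x=0$. They are bounded above by $|w|\leq4Ru$, which grows at
most linearly. The coefficients of $\cL$ are bounded for $t\leq T$, apart from
$2a/x^2$, which has the sign allowed in Lemma \ref{lem:max}. That lemma gives
$|w|\leq Mh_j$.\hfill$\square$

\section{Proof of Estimate (\ref{eq:estB})}\label{sec:B}
The second bound in \eqref{eq:estD} gives
$\ell^2|\lim_{x\to0}w/x^2|\lesssim\varepsilon^2\ell+\beta^3$. We insert this in
\eqref{eq:Bdot} and pass to the variable $\tau$, using \eqref{eq:rates},
$B\leq2\beta$ and $\ell=\ell(0)e^{-\tau/2}$. The result is
$$\frac{dB}{d\tau}=-\frac{B^2}{k}+O\big(\beta^3+\varepsilon^2e^{-\tau/2}\big).$$
Divide by $B^2\geq\beta^2/4$. Since $d\beta^{-1}/d\tau=1/k$ and
$\varepsilon/\beta\leq1+\tau$, we obtain
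$$\Big|\frac{d}{d\tau}\Big(\frac1B-\frac1\beta\Big)\Big|
\lesssim\beta+(1+\tau)^2e^{-\tau/2}.$$
At $\tau=0$ we have $1/B-1/\beta=O(1)$ by \eqref{eq:ell}. The integral of
$\beta$ over $[0,\tau]$ is $k\ln(\varepsilon/\beta)$, and the last term is
integrable on $[0,\infty)$. This proves \eqref{eq:estB}, and completes the
proofs of Proposition \ref{prop:apriori} and Theorem
\ref{main}.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AAG}
S.~Altschuler, S.~B. Angenent, and Y.~Giga.
\newblock Mean curvature flow through singularities for surfaces of rotation.
\newblock {\em J. Geom. Anal.}, 5:293--358, 1995.

\bibitem{ADS}
S.~Angenent, P.~Daskalopoulos, and N.~Sesum.
\newblock Uniqueness of two-convex closed ancient solutions to the mean
curvature flow.
\newblock {\em Ann. of Math.}, 192:353--436, 2020.

\bibitem{AK}
S.~Angenent and D.~Knopf.
\newblock Precise asymptotics of the Ricci flow neckpinch.
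\newblock {\em Comm. Anal. Geom.}, 15:773--844, 2007.

\bibitem{AV}
S.~B. Angenent and J.~J.~L. Vel\'azquez.
\newblock Degenerate neckpinches in mean curvature flow.
\newblock {\em J. Reine Angew. Math.}, 482:15--66, 1997.

\bibitem{CDS}
K.~Choi, P.~Daskalopoulos, and N.~Sesum.
\newblock Formation and structural stability of nondegenerate neckpinches.
\newblock arXiv:2609.08112.

\bibitem{DK}
G.~Dziuk and B.~Kawohl.
\newblock On rotationally symmetric mean curvature flow.
\newblock {\em J. Differential Equations}, 93:142--149, 1991.

\bibitem{FM}
A.~Friedman and B.~McLeod.
\newblock Blow-up of positive solutions of semilinear heat equations.
\newblock {\em Indiana Univ. Math. J.}, 34:425--447, 1985.

\bibitem{GK}
Z.~Gang and D.~Knopf.
\newblock Universality in mean curvature flow neckpinches.
\newblock {\em Duke Math. J.}, 164:2341--2406, 2015.

\bibitem{GKS}
Z.~Gang, D.~Knopf, and I.~M. Sigal.
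\newblock Neckpinch dynamics for asymmetric surfaces evolving by mean curvature
flow.
\newblock {\em Mem. Amer. Math. Soc.}, 253(1210), 2018.

\bibitem{GS}
Z.~Gang and I.~M. Sigal.
\newblock Neck pinching dynamics under mean curvature flow.
\newblock {\em J. Geom. Anal.}, 19:36--80, 2009. Cited in the version
arXiv:0708.2938.

\bibitem{Gl}
G.~Glaeser.
\newblock Racine carr\'ee d'une fonction diff\'erentiable.
\newblock {\em Ann. Inst. Fourier}, 13(2):203--210, 1963.

\bibitem{Gr}
M.~A. Grayson.
\newblock A short note on the evolution of a surface by its mean curvature.
\newblock {\em Duke Math. J.}, 58:555--558, 1989.

\bibitem{HNW}
T.~Y. Hou, V.~T. Nguyen, and Y.~Wang.
\newblock $L^2$-based stability of blowup with log correction for semilinear
heat equation.
\newblock arXiv:2404.09410.

\bibitem{H84}
G.~Huisken.
\newblock Flow by mean curvature of convex surfaces into spheres.
\newblock {\em J. Differential Geom.}, 20:237--266, 1984.

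\bibitem{H90}
G.~Huisken.
\newblock Asymptotic behavior for singularities of the mean curvature flow.
\newblock {\em J. Differential Geom.}, 31:285--299, 1990.

\bibitem{LSU}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva.
\newblock {\em Linear and Quasilinear Equations of Parabolic Type}.
\newblock Transl. Math. Monographs 23, Amer. Math. Soc., Providence, 1968.

\bibitem{SS}
H.~M. Soner and P.~E. Souganidis.
\newblock Singularities and uniqueness of cylindrically symmetric surfaces
moving by mean curvature.
\newblock {\em Comm. Partial Differential Equations}, 18:859--894, 1993.

\bibitem{So}
Ph.~Souplet.
\newblock A simplified approach to the refined blowup behavior for the
nonlinear heat equation.
\newblock {\em SIAM J. Math. Anal.}, 51:991--1013, 2019.

\bibitem{SX1}
A.~Sun and J.~Xue.
\newblock Mean curvature flows with cylindrical singularities I: the normal
forms and nondegeneracy.
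\newblock arXiv:2210.00419.

\bibitem{SX2}
A.~Sun and J.~Xue.
\newblock Mean curvature flows with cylindrical singularities II: stability and
genericity.
\newblock arXiv:2609.19390.

\end{thebibliography}
\end{document}
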